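\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\ex}{ex}
\newcommand{\E}{\mathbb E}
\newcommand{\Dir}{\mathcal E}

\title{A density theorem for matching minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Large average degree forces highly connected subgraphs, complete minors and complete subdivisions. For matching minors, neither large degree nor high vertex-connectivity has a comparable effect. We show that the number of perfect matchings does.

If a graph on $2n$ vertices has at least $d^n$ perfect matchings, then it has a conformal bipartite subgraph that is $\Omega(d)$-extendable. It contains a conformal bisubdivision of $K_{t,t}$ once $d\ge Ct^2$, and a $K_{t,t}$ matching minor once $d\ge Ct\sqrt{\log t}$. All three bounds are optimal up to constant factors. More generally, for every bipartite graph $H$ with a perfect matching, the threshold for an $H$ matching minor is within an absolute constant factor of the edge density that forces an ordinary $H$ minor. This gives a positive answer to a version of a question of Abrishami, Bowler, Jo\'o, Reich and Tao.
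\end{abstract}

\maketitle

\section{Introduction}

A subgraph $B$ of a graph $G$ is \emph{conformal} if $G-V(B)$ has a perfect matching. To \emph{bicontract} a vertex of degree two, we contract both edges at it and discard loops and multiple edges. A \emph{matching minor} of $G$ is a graph obtained from a conformal subgraph by bicontractions. Matching minors arose from the study of Pfaffian orientations: by a theorem of Little~\cite{Little}, a bipartite graph is Pfaffian exactly when it has no $K_{3,3}$ matching minor.

Bipartite graphs with a perfect matching correspond to digraphs. Through this correspondence, several parts of graph minor theory have been extended to matching minors of bipartite graphs, including a grid theorem~\cite{HRW,GKW} and a flat wall theorem~\cite{GW}. General graphs with a perfect matching correspond to bidirected graphs, which are harder to work with. Motivated by Norine's Matching Grid Conjecture~\cite{Norine}, Abrishami, Bowler, Jo\'o, Reich and Tao~\cite{ABJRT} showed that the rooted connectivity of a clean bidirected graph is described by a digraph. They closed by asking whether high connectivity in a graph with a perfect matching forces a highly connected bipartite matching minor.

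For ordinary minors, questions of this kind are settled by density. Mader~\cite{Mader72} proved that average degree $4k$ forces a $k$-connected subgraph. Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason} showed that the average degree needed for a $K_t$ minor is $\Theta(t\sqrt{\log t})$. For a subdivision of $K_t$ it is $\Theta(t^2)$, by results of Bollob\'as and Thomason~\cite{BT} and of Koml\'os and Szemer\'edi~\cite{KS}.

Counting edges does not work for matching minors. There are Pfaffian bricks with quadratically many edges~\cite{NT}, and even arbitrarily high vertex-connectivity does not force $K_{3,3}$ (Proposition~\ref{prop:vertexconn}). We count perfect matchings instead. Let $\Phi(G)$ be the number of perfect matchings of $G$, and define the \emph{matching density} of a nonempty graph $G$ by
\[
\rho(G):=\Phi(G)^{2/|V(G)|}.
\]
For instance, $\rho(K_{d,d})=(d!)^{1/d}$ lies between $d/e$ and $d$. Let $\ex(H)$ be the usual extremal function of $H$, that is, the supremum of $|E(F)|/|V(F)|$ over all nonempty graphs $F$ with no $H$ minor. Our main result carries all three classical theorems over to matching minors, for arbitrary host graphs. The standard notions of extendability and bisubdivision are recalled in Section~\ref{sec:prelim}.

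\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a graph, let $k\ge1$ be an integer, and let $H$ be a bipartite graph with a perfect matching and at least four vertices.
\begin{enumerate}[label=(\alph*)]
\item\label{main:a} If $\rho(G)\ge Ck$, then $G$ has a conformal subgraph that is bipartite and $k$-extendable.
\item\label{main:b} If $\rho(G)\ge C|E(H)|$, then $G$ has a conformal subgraph that is a bisubdivision of $H$.
\item\label{main:c} If $\rho(G)\ge C\ex(H)$, then $H$ is a matching minor of $G$.
\end{enumerate}
\end{theorem}

Up to the value of $C$, the bound in \ref{main:a} is best possible for every $k$, the bound in \ref{main:b} for $H=K_{t,t}$, and the bound in \ref{main:c} for \emph{every} $H$. The restriction to bipartite $H$ is necessary, because $G$ may be bipartite.

Since $K_{t,t}$ has a $K_t$ minor and is a subgraph of $K_{2t}$, we have $\ex(K_{t,t})=\Theta(t\sqrt{\log t})$. This gives a counting theorem.

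\begin{corollary}\label{cor:count}
There is an absolute constant $C$ such that, for $t\ge2$, every graph on $2n$ vertices with no $K_{t,t}$ matching minor has at most $(Ct\sqrt{\log t})^n$ perfect matchings.
\end{corollary}

Thus a class closed under matching minors either contains all bipartite graphs with a perfect matching, or its members have only $2^{O(n)}$ perfect matchings. The latter applies, for example, to all Pfaffian graphs.

Theorem~\ref{thm:main} also answers the question from~\cite{ABJRT} when the connectivity of $G$ is measured by fractional packings of perfect matchings. In particular, every $d$-regular $(d-1)$-edge-connected graph of even order has an $\Omega(d)$-extendable bipartite matching minor (Corollary~\ref{cor:regular}). For non-bipartite graphs this corollary uses a recent entropy inequality from the preprint~\cite{OpenAI}; Theorem~\ref{thm:main} does not depend on it. We do not settle the version of the question in which $G$ is only assumed to be highly extendable.

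The closest earlier results that we know of concern $K_{3,3}$ in bipartite graphs. Friedland~\cite{Friedland} and Alon and Linial~\cite{AL} used lower bounds on permanents to find even cycles in regular digraphs, and their argument shows that regular bipartite graphs of large degree are not Pfaffian. Thomassen~\cite{Thomassen92} obtained the same conclusion from strong connectivity of the corresponding digraph. Robertson, Seymour and Thomas~\cite{RST} proved that a Pfaffian brace on $n\ge3$ vertices has at most $2n-4$ edges.

\subsection{Overview of the proof}
The main difficulty with matching minors is that the unused vertices must have a perfect matching. Counting takes care of this. We first pass to a random spanning bipartite subgraph, which costs a factor of two in density. We then take a smallest conformal subgraph whose number of perfect matchings exceeds a threshold with a concave correction term. If a random perfect matching of this subgraph crossed some cut only rarely, we could fix the ends of the crossing edges at little cost and split the subgraph into two conformal parts. One of them would again exceed the threshold. Hence the edge probabilities form a doubly stochastic matrix with small entries and no sparse cut. This adapts to perfect matchings the way in which Koml\'os and Szemer\'edi~\cite{KS} find an expander in a dense graph.

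The matrix defines a random walk on the corresponding digraph. Directed paths are automatically conformal, and two independent walks of suitable length meet with probability $O(1/d)$. We use such walks as the subdivided edges in \ref{main:b} and as the branch sets in \ref{main:c}. In the second case they produce a copy of a dense \emph{undirected} graph, to which the classical extremal function applies.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} contains the structure theorem and the estimates for random walks. The three parts of Theorem~\ref{thm:main} are derived in Sections~\ref{sec:mader}, \ref{sec:subdiv} and~\ref{sec:minor}. Section~\ref{sec:conn} relates density to connectivity, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries and Notation}\label{sec:prelim}

Graphs are finite and simple. Digraphs have no loops or parallel arcs, but may have pairs of opposite arcs. Logarithms are natural. We use the standard fact that the matching minor relation is transitive.

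A \emph{bisubdivision} of $H$ is obtained by replacing the edges of $H$ with internally disjoint paths of odd length. A connected graph with at least $2k+2$ vertices and a perfect matching is \emph{$k$-extendable} if every matching of size $k$ extends to a perfect matching.

The \emph{split} $S(D)$ of a digraph $D$ is the bipartite graph with two vertices $v^+,v^-$ and an edge $v^+v^-$ for each $v\in V(D)$, and with an edge $u^+v^-$ for each arc $uv$ of $D$. Every bipartite graph with a perfect matching is the split of a digraph. The graph $S(D)$ is $k$-extendable if and only if $D$ is strongly $k$-connected (see~\cite{RST,GKW}). For an undirected graph $F$, we write $S(F)$ for the split of the digraph that has both orientations of each edge of $F$.

An \emph{even tree} is a tree with a bipartition into \emph{inner} and \emph{outer} vertices such that every inner vertex has degree two. A single outer vertex is an even tree.

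\begin{lemma}\label{lem:model}
Let $(T_h)_{h\in V(H)}$ be disjoint even trees in $G$ whose union is conformal. Suppose that for each edge $hh'$ of $H$, some edge of $G$ joins an outer vertex of $T_h$ to an outer vertex of $T_{h'}$. Then $H$ is a matching minor of $G$.
\end{lemma}

\begin{proof}
Take the trees together with one such edge for each edge of $H$, and bicontract all inner vertices.
\end{proof}

For a matrix $P$ indexed by a set $V$, and for $X,Y\subseteq V$, we put $P(X,Y):=\sum_{u\in X,v\in Y}P(u,v)$. If $P$ is doubly stochastic, then $P(X,V\setminus X)=P(V\setminus X,X)$, and multiplying a vector by $P$ increases neither its $\ell_1$-norm nor its $\ell_2$-norm.

\section{The structure theorem}\label{sec:structure}

Let $\gamma\in(0,1/8]$ be a small absolute constant, which is chosen in the next proof. A digraph $D$ on a set $V$ of $n\ge1$ vertices is a \emph{$d$-expander} if there is a doubly stochastic matrix $P$ indexed by $V$ such that
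\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} if $P(u,v)>0$, then $u=v$ or $uv$ is an arc of $D$;
\item\label{E2} every entry of $P$ is at most $1/d$; and
\item\label{E3} $P(X,V\setminus X)\ge\gamma|X|(1+|X|/d)^{-1/12}$ for all $X\subseteq V$ with $|X|\le n/2$.
\end{enumerate}
Here $d$ is a real number. Note that \ref{E2} implies $n\ge d$.

\begin{theorem}\label{thm:structure}
For all sufficiently large $d$, every graph $G$ with $\rho(G)\ge6d$ has a conformal subgraph that is the split of a $d$-expander.
\end{theorem}

\begin{proof}
Define
\[
\varphi(z):=(1+z)^{0.95}-1\qquad\text{and}\qquad g(n):=(3d)^n\exp\bigl(-d\,\varphi(n/d)\bigr).
\]
On $[0,\infty)$ the function $\varphi$ is strictly concave, with $\varphi(0)=0$ and $0<\varphi'\le1$. So $g(0)=1$ and
\begin{equation}\label{eq:ratio}
g(n)\ge\frac{3d}{e}\,g(n-1)\ge d\,g(n-1)\qquad(n\ge1).
\end{equation}
The function $2\varphi(z)-\varphi(2z)$ is continuous and positive for $z>0$, and it is asymptotic to $(2-2^{0.95})z^{0.95}$ as $z\to\infty$. Hence it is at least $c_0z^{0.95}$ for all $z\ge1/4$, where $c_0>0$ is an absolute constant. By concavity, $\varphi(z)+\varphi(z')-\varphi(z+z')$ is nondecreasing in $z'$. Therefore
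\begin{equation}\label{eq:gain}
g(a)\,g(n-a)\le g(n)\exp\bigl(-c_0d\,(a/d)^{0.95}\bigr)\qquad(d/4\le a\le n/2).
\end{equation}

Colour the vertices of $G$ with two colours, independently and uniformly, and keep the edges whose ends get different colours. Each perfect matching survives with probability $2^{-|V(G)|/2}$. So some spanning bipartite subgraph has at least $(3d)^{|V(G)|/2}\ge g(|V(G)|/2)$ perfect matchings. We may therefore choose a nonempty bipartite conformal subgraph $B$ of $G$ with
\[
\Phi(B)\ge g(n),\qquad\text{where }|V(B)|=2n,
\]
and with $n$ as small as possible. If $Y\subsetneq V(B)$ and $B-Y$ has a perfect matching, then $B[Y]$ is conformal in $G$. By minimality,
\begin{equation}\label{eq:minimal}
\Phi(B[Y])\le g(|Y|/2)
\end{equation}
for every such set $Y$. This includes $Y=\emptyset$, where both sides equal $1$.

Write $B=S(D)$ and $V:=V(D)$. Let $M$ be a uniformly random perfect matching of $B$, and put $P(u,v):=\Pr(u^+v^-\in M)$. Then $P$ is doubly stochastic and satisfies \ref{E1}. For an edge $u^+v^-$ of $B$, inequalities \eqref{eq:minimal} and \eqref{eq:ratio} give
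\[
P(u,v)=\frac{\Phi(B-u^+-v^-)}{\Phi(B)}\le\frac{g(n-1)}{g(n)}\le\frac1d,
\]
which is \ref{E2}.

To prove \ref{E3}, let $X\subseteq V$ have size $s\le n/2$, and put $q:=P(X,V\setminus X)$. If $s\le d/2$, then $q\ge s/2$ by \ref{E2}. So assume that $z:=s/d>1/2$, and suppose for a contradiction that $q<\gamma sz^{-1/12}$. Put $p:=2\gamma z^{-1/12}$, so that $p\le1/2$.

Let $Y=Y(M)$ be the set of vertices covered by those edges $u^+v^-\in M$ for which $u,v\in X$. Then $Y$ arises from $X^+\cup X^-$ by deleting $j$ vertices from each of $X^+$ and $X^-$, where $j$ is a random variable with mean $q$. By Markov's inequality, $j\le ps$ with probability at least $1/2$.

We count the perfect matchings with $j\le ps$. An $s$-element set has at most $(e/p)^{ps}$ subsets of size at most $ps$. Since $p\log(e/p)\le5p^{0.9}$, the number of possibilities for $Y$ is at most
\[
(e/p)^{2ps}\le\exp\bigl(10sp^{0.9}\bigr)=\exp\bigl(10(2\gamma)^{0.9}d\,z^{0.925}\bigr)\le\exp\bigl(20(2\gamma)^{0.9}d\,z^{0.95}\bigr).
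\]
Fix a set $Y$ that occurs, and put $a:=|Y|/2=s-j$. Then $s/2\le a\le n/2$. Every perfect matching that gives rise to $Y$ consists of a perfect matching of $B[Y]$ and one of $B-Y$. We may apply \eqref{eq:minimal} to both $Y$ and its complement. By \eqref{eq:gain}, the number of these perfect matchings is at most
\[
g(a)\,g(n-a)\le g(n)\exp\bigl(-\tfrac12c_0d\,z^{0.95}\bigr).
\]
Choose $\gamma$ so small that $20(2\gamma)^{0.9}\le c_0/4$. Then
\[
\tfrac12\,g(n)\le\tfrac12\,\Phi(B)\le g(n)\exp\bigl(-\tfrac14c_0d\,z^{0.95}\bigr)\le g(n)\exp(-c_0d/8),
\]
which is false for large $d$.
\end{proof}

\subsection{Random walks in an expander}\label{sec:walks}

Let $D$ be a $d$-expander on $n$ vertices with matrix $P$, and put $Q:=(I+P)/2$. The matrix $P$ may be periodic, so we use a Markov chain that takes its steps according to $P,Q,P,Q,\dots$ in turn. We call this chain the \emph{walk}. In each step it either stays put or follows an arc of $D$.

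A \emph{$j$-step matrix} is a product of $j$ consecutive matrices of this sequence, other than the single matrix $Q$. It is doubly stochastic and, as $P$ and $Q$ commute, it equals $P^aQ^b$ with $a\ge1$ and $a,b\ge\lfloor j/2\rfloor$. We bound its entries by the method of Nash inequalities; see~\cite{DS}.

\begin{lemma}\label{lem:heat}
There is an absolute constant $C_0\ge1$ such that every entry of every $j$-step matrix differs from $1/n$ by at most $C_0/(dj^3)$.
\end{lemma}

\begin{proof}
For a row vector $f\in\mathbb R^V$, put
\[
\Dir(f):=\frac12\sum_{u,v}P(u,v)\bigl(f(u)-f(v)\bigr)^2=\|f\|_2^2-\langle f,fP\rangle.
\]
Expanding $\|f+fP\|_2^2$ and using $\|fP\|_2\le\|f\|_2$ gives
\begin{equation}\label{eq:decay}
\|fQ\|_2^2\le\|f\|_2^2-\tfrac12\Dir(f).
\end{equation}

\begin{claim}\label{cl:nash}
If $\sum_vf(v)=0$, $\|f\|_1\le2$ and $y:=\|f\|_2^2\le1/d$, then $\Dir(f)\ge c_1y(dy)^{1/6}$ for an absolute constant $c_1>0$.
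\end{claim}

\begin{proof}
Assume that $y>0$, and let $\mu$ be a median of $f$. Then $\|f-\mu\|_2^2\ge y$ and $\|f-\mu\|_1\le2$. Replacing $f$ by $-f$ if necessary, we may assume that $f_1:=\max(f-\mu,0)$ satisfies $\|f_1\|_2^2\ge y/2$. Put $h:=\max(f_1-y/16,0)$. Then $\Dir(h)\le\Dir(f)$ and
\[
\|h\|_2^2\ge\|f_1\|_2^2-\tfrac y8\|f_1\|_1\ge y/4.
\]
The support of $h$ has size at most $\min(n/2,\,32/y)$. By \ref{E3}, each subset $X$ of this support satisfies $P(X,V\setminus X)\ge\beta|X|$, where $\beta:=\gamma(dy/33)^{1/12}$. Integrating this over the level sets of $h^2$, and then applying the Cauchy--Schwarz inequality, we get
\[
2\beta\|h\|_2^2\le\sum_{u,v}P(u,v)\,\bigl|h(u)^2-h(v)^2\bigr|\le2\|h\|_2\sqrt{2\Dir(h)}.
\]
Hence $\Dir(f)\ge\beta^2\|h\|_2^2/2\ge\beta^2y/8$.
\end{proof}

Fix $u\in V$, and put $f:=P(u,\cdot)-1/n$ and $w_b:=d\,\|fQ^b\|_2^2$. We have $w_0\le1$ by \ref{E2}, and so Claim~\ref{cl:nash} applies to each of the vectors $fQ^b$. Together with \eqref{eq:decay}, it gives
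\[
w_{b+1}\le w_b\bigl(1-\tfrac12c_1w_b^{1/6}\bigr).
\]
As long as $w_b$ is nonzero, $w_b^{-1/6}$ therefore grows by at least $c_1/12$ in each step. Thus $w_b\le(12/(c_1b))^6$ for $b\ge1$.

Now consider a $j$-step matrix $P^aQ^b$. Its entries lie in $[0,1/d]$, and so does $1/n$. This proves the lemma for $j\le3$. If $j\ge4$, then $a\ge2$ and $b\ge j/3$, and
\[
\bigl|(P^aQ^b)(u,v)-1/n\bigr|=\bigl|\langle fQ^bP^{a-2},P(\cdot,v)\rangle\bigr|\le\|fQ^b\|_2\,\|P(\cdot,v)\|_2\le\frac{\sqrt{w_b}}d\le\frac{(36/c_1)^3}{dj^3}.\qedhere
\]
\end{proof}

For the rest of the paper, we put
\[
p_j:=\frac1n+\frac{C_0}{dj^3}\qquad\text{and}\qquad\ell:=\Bigl\lceil(2C_0)^{1/3}\sqrt{n/d}\,\Bigr\rceil.
\]

\begin{corollary}\label{cor:walk}
There is an absolute constant $K\ge1$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{W1} the entries of a $j$-step matrix are at most $p_j$, and for $j\ge\ell$ they lie in $[\frac1{2n},\frac3{2n}]$;
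\item\label{W2} $\sum_{j=1}^{3\ell}jp_j\le K/d$; and
\item\label{W3} $1/d\le\ell^2/n\le(3\ell+1)^2/n\le K/d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $n\ge d$, we have $\ell^3\ge2C_0n/d$ and $n/d\le\ell^2=O(n/d)$. The three statements now follow from Lemma~\ref{lem:heat} and the convergence of $\sum_jj^{-2}$.
\end{proof}

\section{Application: Mader's theorem}\label{sec:mader}

Mader~\cite{Mader72} proved that every graph of average degree at least $4k$ has a $k$-connected subgraph. Our analogue is a consequence of the following lemma.

\begin{lemma}\label{lem:connected}
A $d$-expander is strongly $k$-connected for every positive integer $k\le\gamma d/4$.
\end{lemma}

\begin{proof}
Suppose not. Since $n\ge d>k$, there is a partition of $V$ into sets $X,Y,Z$ such that $X$ and $Y$ are nonempty, $|Z|<k$, and no arc goes from $X$ to $Y$. By \ref{E2}, each row and each column of $P$ has at least $d$ nonzero entries. So $|X|,|Y|\ge d-|Z|\ge d/2$.

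We may assume that $|X|\le n/2$, for otherwise we can reverse all arcs and transpose $P$. The right-hand side of \ref{E3} is increasing in $|X|$. Hence
\[
|Z|\ge P(X,Z)=P(X,V\setminus X)\ge\gamma\,\tfrac d2\,(3/2)^{-1/12}\ge\gamma d/4,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:a}]
Apply Theorem~\ref{thm:structure} with $d=\rho(G)/6$, and then Lemma~\ref{lem:connected}. The split of a strongly $k$-connected digraph is $k$-extendable.
\end{proof}

A linear bound is necessary: $K_{k,k}$ has matching density at least $k/e$, but it has too few vertices to have a $k$-extendable matching minor.

\section{Application: Subdivisions}\label{sec:subdiv}

We next prove an analogue of the theorem of Bollob\'as and Thomason~\cite{BT} and Koml\'os and Szemer\'edi~\cite{KS}. Inside an expander we can even prescribe the branch vertices. The use of random walks together with the Lov\'asz Local Lemma to find disjoint paths follows Broder, Frieze and Upfal~\cite{BFU}.

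\begin{theorem}\label{thm:linked}
Let $D$ be a $d$-expander. Let $J$ be a digraph with $V(J)\subseteq V(D)$ that has $m\le d/(600K)$ vertices and arcs in total. Then $D$ contains a subdivision of $J$ in which each vertex of $J$ is its own branch vertex.
\end{theorem}

\begin{proof}
For each arc $ab$ of $J$, independently, take a walk $X_0,\dots,X_{2\ell+1}$ with $X_0=a$, conditioned on $X_{2\ell+1}=b$. Its first and last steps are taken according to $P$. We call $\{X_1,\dots,X_{2\ell}\}$ its \emph{interior}.

Let $1\le i\le2\ell$ and $j:=\min(i,2\ell+1-i)$. The probability that $X_i=v$ is the product of an entry of a $j$-step matrix and an entry of a $(2\ell+1-j)$-step matrix, divided by an entry of a $(2\ell+1)$-step matrix. By Corollary~\ref{cor:walk}\ref{W1},
\[
\Pr(X_i=v)\le3p_j\qquad\text{for all }v\in V(D).
\]
By \ref{W2}, the interior of a given walk therefore meets $V(J)$ with probability at most $6m\sum_{j\le\ell}p_j\le6mK/d\le1/2$.

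Two independent random vertices agree with probability at most the largest point probability of either one. So the interiors of two different walks meet with probability at most
\[
4\sum_{j,j'\le\ell}3p_{\max(j,j')}\le24\sum_{j\le\ell}jp_j\le24K/d.
\]
Now condition each walk on its interior avoiding $V(J)$. The walks remain independent, and two interiors meet with probability at most $96K/d$. Each of these bad events is mutually independent of all but fewer than $2m$ of the others. Since $e\cdot2m\cdot96K/d<1$, the Local Lemma gives an outcome in which the interiors are pairwise disjoint. The walk for the arc $ab$ contains a directed path from $a$ to $b$, and these paths form the subdivision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:b}]
Write $H=S(J)$, so that $J$ has $|E(H)|$ vertices and arcs in total. Put $d=\rho(G)/6$. Theorem~\ref{thm:structure} gives a conformal subgraph $S(D)$ of $G$, and Theorem~\ref{thm:linked} gives a subdivision $J'$ of $J$ in $D$. The graph $S(J')$ is a bisubdivision of $H$. It is conformal in $S(D)$, because the remaining vertices are matched by the edges $v^+v^-$ with $v\notin V(J')$. Hence it is conformal in $G$.
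\end{proof}

For our lower bounds, we convert minimum degree into matching density.

\begin{lemma}\label{lem:convert}
Let $k\ge4$. Every nonempty graph with at most $3k$ vertices and minimum degree at least $k$ has a subgraph of matching density at least $2^{-25}k$.
\end{lemma}

\begin{proof}
Put $j:=\lfloor k/4\rfloor\ge k/8$. Deleting fewer than $k/2$ vertices leaves at least $k^2/8$ edges. Choosing edges one at a time, we find at least $(k^2/8)^j/j!\ge(k/2)^j$ matchings of size $j$. There are at most $2^{3k}\le2^{24j}$ vertex sets, so at least $(2^{-25}k)^j$ of these matchings cover the same one.
\end{proof}

\begin{proposition}
For all large $t$, there is a graph of matching density $\Omega(t^2)$ that contains no subdivision of $K_{t,t}$.
\end{proposition}

\begin{proof}
Put $k:=\lfloor t^2/12\rfloor$, and take a random graph on $3k$ vertices with edge probability $1/2$. By Hoeffding's inequality and a union bound, with high probability its minimum degree is at least $k$, and between any two disjoint sets of $t$ vertices there are more than $t^2/4$ non-edges. A subdivision of $K_{t,t}$ would then need more than $t^2/4\ge3k$ vertices. Now apply Lemma~\ref{lem:convert}.
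\end{proof}

\section{Application: The extremal function for matching minors}\label{sec:minor}

In this section we reduce the extremal problem for matching minors to the one for ordinary minors. The first step is to find the split of a dense undirected graph as a matching minor. Random walks have been used as branch sets of ordinary minors, for example by Krivelevich and Nenadov~\cite{KN}. Here we also have to control the directions of the arcs that join the branch sets.

\begin{theorem}\label{thm:dense}
There is an absolute constant $c_2>0$ such that, for all sufficiently large $d$, the split of every $d$-expander has a matching minor $S(F)$, where $F$ is a graph with at most $d$ vertices and at least $c_2d^2$ edges.
\end{theorem}

\begin{proof}
Let $D$ be a $d$-expander. We consider walks $W=(X_0,\dots,X_{3\ell})$ in which $X_0$ is chosen uniformly at random. Then every $X_i$ is uniform. The times $0,\dots,\ell-1$ are called \emph{early}, and the times $2\ell+1,\dots,3\ell$ are called \emph{late}.

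A time $i$ is \emph{clean} if $X_j\ne X_k$ whenever $j\le i\le k$ and $k-j\ge2$. By Corollary~\ref{cor:walk},
\begin{equation}\label{eq:clean}
\Pr(i\text{ is not clean})\le\sum_{s=2}^{3\ell}(s+1)p_s\le2K/d.
\end{equation}
Erase the loops of $W$ as follows: start at $X_0$, and always leave the current vertex in the way that $W$ does after its last visit there. This gives a directed path. Every time at which $W$ is off this path lies strictly between two visits to the same vertex, and so is not clean. The path thus contains the vertices that are visited at clean times, in the order of these times.

For two walks $W=(X_i)$ and $W'=(X'_j)$, we write $W\to W'$ if $P(X_i,X'_j)>0$ for some clean late time $i$ of $W$ and some clean early time $j$ of $W'$. Put $\alpha:=1/(68K)$.

\begin{claim}\label{cl:contact}
If $W$ and $W'$ are independent, then $\Pr(W\to W'\text{ and }W'\to W)\ge3\alpha^2/16$.
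\end{claim}

\begin{proof}
Put
\[
Z:=d\sum_{i\text{ late}}\ \sum_{j\text{ early}}P(X_i,X'_j),
\]
and define $Z'$ in the same way with $W$ and $W'$ exchanged. By Corollary~\ref{cor:walk}\ref{W3}, the expectation $\E Z=d\ell^2/n$ lies in $[1,K]$.

To bound $\E Z^2$, take two pairs $(i,j)$ and $(k,l)$ from the sum, and put $s:=\max(|i-k|,|j-l|)$. Suppose that $s=|i-k|\ge2$, and condition on $X_i$ and on all of $W'$. As the walk has uniform marginals, the conditional distribution of $X_k$ is a row or a column of an $s$-step matrix. So $X_k$ takes each value with probability at most $p_s$. The columns of $P$ sum to $1$, and hence the conditional expectation of $P(X_k,X'_l)$ is at most $p_s$. The case $s=|j-l|\ge2$ is symmetric. If $s\le1$, we use $P(X_k,X'_l)\le1/d$ instead.

For a fixed pair $(i,j)$, there are at most $9$ pairs $(k,l)$ with $s\le1$, and at most $8s$ pairs for each larger value of $s$. By \ref{W2},
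\[
\E Z^2\le\E Z\cdot d\Bigl(\frac9d+\sum_{s=2}^{\ell}8sp_s\Bigr)\le17K\,\E Z.
\]
The Paley--Zygmund inequality now gives
\[
\Pr(Z\ge1/2)\ge\Pr(Z\ge\E Z/2)\ge\frac{(\E Z)^2}{4\,\E Z^2}\ge\alpha.
\]

More than $\ell$ steps separate the early part of a walk from its late part. By \ref{W1}, the joint distribution of these two parts is pointwise at least half the product of their distributions. Now $Z$ depends only on the late part of $W$ and the early part of $W'$, while $Z'$ depends only on the other two parts. Therefore
\[
\Pr(Z\ge1/2\text{ and }Z'\ge1/2)\ge\alpha^2/4.
\]

Finally, let $Z_0$ be the contribution to $Z$ of those pairs $(i,j)$ in which $i$ is not clean for $W$ or $j$ is not clean for $W'$. Conditioned on either one of the two walks, $P(X_i,X'_j)$ has expectation $1/n$. So \eqref{eq:clean} gives $\E Z_0\le(d\ell^2/n)(4K/d)\le4K^2/d$, and thus $\Pr(Z_0\ge1/2)\le8K^2/d$. If $Z\ge1/2>Z_0$, then $W\to W'$. The same argument applies to $Z'$. Hence the probability in the claim is at least $\alpha^2/4-16K^2/d$, which is at least $3\alpha^2/16$ for large $d$.
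\end{proof}

Take $m:=\lfloor\alpha^2d/(32K)\rfloor$ independent walks, and discard every walk that meets another one. Let $F$ be the graph on the remaining walks in which $W$ and $W'$ are adjacent if $W\to W'$ and $W'\to W$.

Two given walks meet with probability at most $(3\ell+1)^2/n\le K/d$. By Claim~\ref{cl:contact}, a given pair of walks therefore forms an edge of $F$ with probability at least
\[
3\alpha^2/16-2mK/d\ge\alpha^2/8.
\]
Fix an outcome in which $F$ has at least $\frac{\alpha^2}8\binom m2$ edges. For large $d$ and a suitable $c_2$, this is at least $c_2d^2$.

It remains to show that $S(F)$ is a matching minor of $S(D)$. Let $W\in V(F)$, and let $v_1\dots v_r$ be the path obtained by erasing its loops. Choose an index $h$ such that the vertices visited at clean early times are among $v_1,\dots,v_h$, and those visited at clean late times are among $v_h,\dots,v_r$. In $S(D)$, consider the paths
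\[
T_{W^-}:=v_1^-\,v_1^+\,v_2^-\cdots v_{h-1}^+\,v_h^-\qquad\text{and}\qquad T_{W^+}:=v_h^+\,v_{h+1}^-\,v_{h+1}^+\cdots v_r^-\,v_r^+.
\]
They are even trees, with outer vertices $v_1^-,\dots,v_h^-$ and $v_h^+,\dots,v_r^+$ respectively, and they are joined by the edge $v_h^+v_h^-$. If $W\to W'$ for distinct $W,W'\in V(F)$, then the two walks are disjoint. So \ref{E1} gives an edge from an outer vertex of $T_{W^+}$ to an outer vertex of $T_{W'^-}$. The vertices outside all these trees are matched by edges of the form $v^+v^-$. Lemma~\ref{lem:model} completes the proof.
\end{proof}

The second step turns ordinary minors of $F$ into matching minors of $S(F)$.

\begin{lemma}\label{lem:transfer}
Let $H$ be a bipartite graph with a perfect matching. If $H$ is a minor of a graph $F$, then $H$ is a matching minor of $S(F)$.
\end{lemma}

\begin{proof}
Colour $H$ properly with black and white, and fix a perfect matching $N$ of $H$. Let $(V_h)_{h\in V(H)}$ be the branch sets of $H$ in $F$. For each edge $hh'\in N$, choose an edge $r_hr_{h'}$ of $F$ with $r_h\in V_h$ and $r_{h'}\in V_{h'}$. For each $h$, choose a spanning tree of $F[V_h]$ rooted at $r_h$.

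Suppose that $h$ is black. Let $T_h$ consist of the vertex $r_h^+$ and, for each $v\in V_h\setminus\{r_h\}$ with parent $u$, of the path $u^+v^-v^+$. This is an even tree whose outer vertices are all $v^+$ with $v\in V_h$. If $h$ is white, define $T_h$ in the same way with the signs exchanged. Each edge of $H$ then gives an edge of $S(F)$ between outer vertices of the corresponding trees.

The vertices of $S(F)$ outside these trees are of two kinds. For each $v$ in no branch set, there are $v^+$ and $v^-$. For each $hh'\in N$ with $h$ black, there are $r_h^-$ and $r_{h'}^+$. In both cases the two vertices are adjacent. So the union of the trees is conformal, and Lemma~\ref{lem:model} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:c}]
A triangle has no $H$ minor, so $\ex(H)\ge1$. Thus $d:=\rho(G)/6$ is large when $C$ is. By Theorems~\ref{thm:structure} and~\ref{thm:dense}, $G$ has a matching minor $S(F)$ with $|E(F)|/|V(F)|\ge c_2d>\ex(H)$. Then $H$ is a minor of $F$, and Lemma~\ref{lem:transfer} applies.
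\end{proof}

Matching minors are in particular minors. The next result therefore shows that Theorem~\ref{thm:main}\ref{main:c} is tight for every $H$.

\begin{proposition}
For every graph $H$ with at least four vertices, there is a graph of matching density at least $2^{-26}\ex(H)$ that has no $H$ minor.
\end{proposition}

\begin{proof}
If $\ex(H)\le5$, take $K_2$. Otherwise choose an integer $k\ge4$ with $\ex(H)/2\le k<\ex(H)$. We use an argument of Mader~\cite{Mader68}. Let $F$ be minor-minimal among the nonempty graphs that have no $H$ minor and satisfy $|E(F)|\ge k|V(F)|$. By minimality, equality holds, $F$ has no isolated vertex, and every edge lies in at least $k$ triangles. The neighbourhood of a vertex of minimum degree thus has at most $2k$ vertices and induces a graph of minimum degree at least $k$. Apply Lemma~\ref{lem:convert} to this graph.
\end{proof}

Taking disjoint copies of this graph for $H=K_{t,t}$ shows that Corollary~\ref{cor:count} is also tight up to the value of $C$.

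\section{From density to connectivity}\label{sec:conn}

We return to the question from~\cite{ABJRT}. First we observe that it needs a notion of connectivity that takes perfect matchings into account.

\begin{proposition}\label{prop:vertexconn}
For every $k$, there is a $k$-connected graph with a perfect matching that has no $K_{3,3}$ matching minor, and hence no $3$-extendable bipartite matching minor.
\end{proposition}

\begin{proof}
Thomassen~\cite{Thomassen85} constructed a digraph $D$ of minimum out-degree at least $k$ with no directed cycle of even length. All nonzero terms in the determinant of the biadjacency matrix of $S(D)$ are positive, so $S(D)$ is Pfaffian. Obtain $G$ from $S(D)$ by turning $\{v^-:v\in V(D)\}$ into a clique. Then $G$ is $k$-connected. The vertices $v^+$ form an independent set that contains half of all vertices, so no new edge lies in a perfect matching.

Suppose that $K_{3,3}$ is a matching minor of $G$. As $K_{3,3}$ is cubic, $G$ then contains a conformal bisubdivision of it~\cite{LCKM}. Every edge of this bisubdivision lies in a perfect matching of $G$, so it is a conformal subgraph of $S(D)$. This contradicts Little's theorem~\cite{Little}. Finally, a $3$-extendable bipartite graph is a brace of minimum degree at least four. By the edge bound of~\cite{RST} it is not Pfaffian, and so it has a $K_{3,3}$ matching minor.
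\end{proof}

By the tree packing theorem of Tutte and Nash-Williams, edge-connectivity agrees up to a factor of two with the maximum value of a fractional packing of spanning trees. We use the corresponding quantity for matchings. Call a graph \emph{$d$-spread} if it has a random perfect matching that contains each edge with probability at most $1/d$. This is related to the number of perfect matchings by the following entropy inequality.

\begin{theorem}[\cite{Schrijver,Gurvits,OpenAI}]\label{thm:entropy}
There is an absolute constant $A$ such that, for every graph $G$ and every convex combination $x$ of incidence vectors of perfect matchings of $G$,
\[
\log\Phi(G)\ge\sum_{e\in E(G)}x_e\log(1/x_e)-A\,|V(G)|.
\]
\end{theorem}

For bipartite graphs this follows from Schrijver's permanent inequality~\cite{Schrijver}, as shown by Gurvits~\cite{Gurvits}. The general case follows from the entropy conjecture of Anari, Oveis Gharan and Vinzant~\cite{AOV}, which is proved in the preprint~\cite{OpenAI}.

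\begin{corollary}\label{cor:regular}
There is an absolute constant $c>0$ such that every nonempty $d$-spread graph $G$ with $d\ge1/c$ contains
\begin{enumerate}[label=(\alph*)]
\item a $\lfloor cd\rfloor$-extendable bipartite conformal subgraph;
\item a conformal bisubdivision of $K_{t,t}$ for every $t\le c\sqrt d$; and
\item a $K_{t,t}$ matching minor for every $t\le cd/\sqrt{\log d}$.
\end{enumerate}
This applies to every $d$-regular bipartite graph, to every graph with $d$ edge-disjoint perfect matchings, and to every $d$-regular $(d-1)$-edge-connected graph of even order.
\end{corollary}

\begin{proof}
Let $x$ be the vector of edge probabilities of a random perfect matching, with $x_e\le1/d$ for all $e$. Since $\sum_ex_e=|V(G)|/2$, Theorem~\ref{thm:entropy} gives $\rho(G)\ge e^{-2A}d$. Now apply Theorem~\ref{thm:main}.

Graphs with $d$ edge-disjoint perfect matchings are clearly $d$-spread, and they include all $d$-regular bipartite graphs. In a $d$-regular graph, the number of edges leaving an odd set of vertices has the parity of $d$. If the graph has even order and is $(d-1)$-edge-connected, this number is therefore at least $d$. By Edmonds' description of the perfect matching polytope~\cite{Edmonds}, the constant vector $1/d$ is then a convex combination of perfect matchings.
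\end{proof}

\section{Open questions}\label{sec:open}

Two problems seem to us the natural next steps.

The first is the remaining version of the question from~\cite{ABJRT}. Is there a function $f$ such that every $f(t)$-extendable graph has a $K_{t,t}$ matching minor? Our argument needs a region in which perfect matchings have many choices at a typical vertex, and extendability alone does not supply such a region. One might try to create it by bicontracting suitable even trees first.

The second concerns non-bipartite matching minors, which density alone cannot force. Does every $d$-regular $(d-1)$-edge-connected graph of even order contain $K_{2t}$ as a matching minor, provided that it is non-bipartite and $k$-extendable, with $d$ and $k$ large in terms of $t$? Theorem~\ref{thm:linked} provides a highly linked bipartite part. What is missing is a way to join this part to many edges that violate its bipartition, while keeping the whole structure conformal.

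\begin{thebibliography}{99}

\bibitem{ABJRT} T.~Abrishami, N.~Bowler, A.~Jo\'o, F.~Reich and Q.~Tao, \emph{A structure theorem for rooted connectivity in bidirected graphs}, arXiv:2509.23394 (2025).

\bibitem{AL} N.~Alon and N.~Linial, \emph{Cycles of length $0$ modulo $k$ in directed graphs}, J. Combin. Theory Ser. B 47 (1989), 114--119.

\bibitem{AOV} N.~Anari, S.~Oveis Gharan and C.~Vinzant, \emph{Log-concave polynomials, I: entropy and a deterministic approximation algorithm for counting bases of matroids}, Duke Math. J. 170 (2021), 3459--3504.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, \emph{Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs}, European J. Combin. 19 (1998), 883--887.

\bibitem{BFU} A.~Z.~Broder, A.~M.~Frieze and E.~Upfal, \emph{Static and dynamic path selection on expander graphs: a random walk approach}, Random Structures Algorithms 14 (1999), 87--109.

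\bibitem{DS} P.~Diaconis and L.~Saloff-Coste, \emph{Nash inequalities for finite Markov chains}, J. Theoret. Probab. 9 (1996), 459--510.

\bibitem{Edmonds} J.~Edmonds, \emph{Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards Sect. B 69B (1965), 125--130.

\bibitem{Friedland} S.~Friedland, \emph{Every $7$-regular digraph contains an even cycle}, J. Combin. Theory Ser. B 46 (1989), 249--252.

\bibitem{GKW} A.~C.~Giannopoulou, S.~Kreutzer and S.~Wiederrecht, \emph{Excluding a planar matching minor in bipartite graphs}, arXiv:2106.00703 (2021).

\bibitem{GW} A.~C.~Giannopoulou and S.~Wiederrecht, \emph{A flat wall theorem for matching minors in bipartite graphs}, arXiv:2110.07553 (2021).

\bibitem{Gurvits} L.~Gurvits, \emph{Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation}, arXiv:1106.2844 (2011).

\bibitem{HRW} M.~Hatzel, R.~Rabinovich and S.~Wiederrecht, \emph{Cyclewidth and the grid theorem for perfect matching width of bipartite graphs}, arXiv:1902.01322 (2019).

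\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi, \emph{Topological cliques in graphs II}, Combin. Probab. Comput. 5 (1996), 79--90.

\bibitem{Kostochka} A.~V.~Kostochka, \emph{Lower bound of the Hadwiger number of graphs by their average degree}, Combinatorica 4 (1984), 307--316.

\bibitem{KN} M.~Krivelevich and R.~Nenadov, \emph{Complete minors in graphs without sparse cuts}, Int. Math. Res. Not. IMRN (2021), 8996--9015.

\bibitem{Little} C.~H.~C.~Little, \emph{A characterization of convertible $(0,1)$-matrices}, J. Combin. Theory Ser. B 18 (1975), 187--208.

\bibitem{LCKM} C.~L.~Lucchesi, M.~H.~de Carvalho, N.~Kothari and U.~S.~R.~Murty, \emph{On two unsolved problems concerning matching covered graphs}, SIAM J. Discrete Math. 32 (2018), 1478--1504.

\bibitem{Mader68} W.~Mader, \emph{Homomorphies\"atze f\"ur Graphen}, Math. Ann. 178 (1968), 154--168.

\bibitem{Mader72} W.~Mader, \emph{Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte}, Abh. Math. Sem. Univ. Hamburg 37 (1972), 86--97.

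\bibitem{Norine} S.~Norine, \emph{Matching structure and Pfaffian orientations of graphs}, Ph.D. thesis, Georgia Institute of Technology, 2005.

\bibitem{NT} S.~Norine and R.~Thomas, \emph{Minimally non-Pfaffian graphs}, J. Combin. Theory Ser. B 98 (2008), 1038--1055.

\bibitem{OpenAI} OpenAI, \emph{Entropy and face dimension of the perfect-matching polytope}, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem{RST} N.~Robertson, P.~D.~Seymour and R.~Thomas, \emph{Permanents, Pfaffian orientations, and even directed circuits}, Ann. of Math. 150 (1999), 929--975.

\bibitem{Schrijver} A.~Schrijver, \emph{Counting $1$-factors in regular bipartite graphs}, J. Combin. Theory Ser. B 72 (1998), 122--135.

\bibitem{Thomason} A.~Thomason, \emph{An extremal function for contractions of graphs}, Math. Proc. Cambridge Philos. Soc. 95 (1984), 261--265.

\bibitem{Thomassen85} C.~Thomassen, \emph{Even cycles in directed graphs}, European J. Combin. 6 (1985), 85--89.

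\bibitem{Thomassen92} C.~Thomassen, \emph{The even cycle problem for directed graphs}, J. Amer. Math. Soc. 5 (1992), 217--229.

\end{thebibliography}

\end{document}
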